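\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\n}[1]{\|#1\|}
\newcommand{\set}[2]{\{#1 \;:\; #2\}}
\newcommand{\st}{($*$)}
\newcommand{\tri}{{|\kern-.9pt|\kern-.9pt|}}
\newcommand{\tn}[1]{\tri #1\tri}
\newcommand{\tndot}{\tri\cdot\tri}

\begin{document}
\title{Polyhedrality from weights and nets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fonf, Pallar\'es, Smith and Troyanski proved that a norm can be
approximated by polyhedral norms having boundaries with property {\st},
provided that one of its boundaries lies in a $w^*$-$\sigma$-compact,
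countable union of $w^*$-locally relatively norm-compact sets. We give a
short, self-contained proof of this result, Theorem \ref{boundary} below.
It consists of multiplying the boundary by an upper semicontinuous weight
and then choosing a separated net in each weighted piece. The same
construction gives Bible's theorem on $C^\infty$-smooth approximation,
which appears in the last section.
\end{abstract}
\maketitle

\section{Introduction}

All Banach spaces in this paper are real. Following Klee \cite{Klee}, a
norm is \emph{polyhedral} if every finite-dimensional section of its unit
ball is a polytope. A \emph{boundary} of a Banach space $X$ is a subset of
$B_{X^*}$ which contains, for each $x\in S_X$, a functional taking the
value $1$ at $x$. Polyhedral norms are usually built from boundaries of
the following kind.

\begin{definition}
A set $D\subset X^*$ has \emph{property} {\st} if $g(x)<1$ for all $x\in X$
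with $\sup_{h\in D}h(x)=1$ and all $w^*$-limit points $g$ of $D$. Here,
a limit point is a point all of whose neighbourhoods meet $D$ in an
infinite set.
\end{definition}

A space with a norm $\sigma$-compact boundary is known to admit an
equivalent polyhedral norm (see \cite{Fonf,Hajek}). So does $C(K)$, when
the compact space $K$ is a countable union of relatively discrete sets
\cite[Theorem 11]{FPST08}. The next notion was introduced in
\cite{FPST14}, and covers both situations.

\begin{definition}
A set $E\subset X^*$ is \emph{$w^*$-locally relatively norm-compact}
($w^*$-LRC) if each of its points has a $w^*$-open neighbourhood $U$ for
which $E\cap U$ is relatively norm-compact. A countable union of such
sets is called \emph{$\sigma$-$w^*$-LRC}.
\end{definition}

Our purpose is to give a simple proof of the following theorem.

\begin{theorem}[{\cite[Theorem 7]{FPST14}}]\label{boundary}
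Suppose that some boundary of the Banach space $X$ is contained in a set
$E\subset X^*$ which is both $\sigma$-$w^*$-LRC and $w^*$-$\sigma$-compact.
For every $\eps>0$ there is a polyhedral norm $\tndot$ on $X$ that has a
boundary with {\st} and satisfies
\[
\n{x}\;\leq\;\tn{x}\;\leq\;(1+\eps)\n{x},\qquad x\in X.
\]
\end{theorem}

The proof in \cite{FPST14} first enlarges the $w^*$-LRC pieces of $E$,
and cuts them into disjoint differences of norm-closed sets. It then
defines a weight on $E$, selects nets that approximate functionals and
weights simultaneously, and examines the $w^*$-limit points of the result
through a series of numerical estimates. Bible \cite{Bible} follows the
same route to obtain smooth norms. The theorem is applied in
\cite{BS,Smith,ST}, and we know of no other proof of it.

Weights and nets are also the ingredients of our proof, and neither is
new. Enlarging a fine net of the $n$th piece by a factor $a_n>1$, where
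$a_n\to1$, is the standard argument for norm $\sigma$-compact boundaries
\cite{Fonf,Hajek}. The weight comes from H\'ajek and Haydon
\cite[Section 5]{HH}. For a compact space $K=\bigcup_n D_n$ with each
$D_n$ discrete, they attach to $t\in K$ a product taken over those $n$
for which $t$ is in the derived set $D_n'$.

The simplification lies in how the two are combined. In place of the
derived set, we use the closed set of points near which a piece fails to
be relatively norm-compact. We apply the weight first, and only then take
nets, in the weighted pieces themselves. The weight also defines an
auxiliary norm $p$, and the proof reduces to two comparisons with it: at
each $x\neq0$, some element of the nets exceeds $p(x)$, and only finitely
many exceed any given level above $p(x)$. The pieces need not be enlarged
or made disjoint, and the weight need not be approximated. The details
are in Section \ref{boundary-proof}. They use nothing deeper than the
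Banach--Alaoglu theorem and Zorn's lemma.

There is a second, more elementary, renorming theorem in \cite{FPST14}.
Call $H\subset X^*$ a \emph{relative boundary} if $\sup_{h\in H}h(x)$ is
attained whenever it equals $1$.

\begin{theorem}[{\cite[Theorem 4]{FPST14}}]\label{pieces}
Let $\varnothing=H_0\subset H_1\subset H_2\subset\dots\subset B_{X^*}$ be
relative boundaries, and let $S_X=\bigcup_{n\geq1}S_n$. Assume that the
numbers $b_n=\inf_{x\in S_n}\sup_{h\in H_n}h(x)$ are positive and tend to
$1$. Then there are numbers $a_n$ for which
$F=\bigcup_{n\geq1}\pm a_n(H_n\setminus H_{n-1})$ is a boundary of an
equivalent norm. If all the $H_n$ have {\st}, then so does $F$, and this
norm is polyhedral.
\end{theorem}

(The signs $\pm$ appear in the proof in \cite{FPST14}, although not in the
statement.) For completeness we prove Theorem \ref{pieces} in Section
\ref{pieces-proof}; that argument is only a condensed form of the original
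one. Section \ref{applications} contains an example and the application
to smooth norms.

\section{The proof of Theorem \ref{boundary}}\label{boundary-proof}

We start with a standard criterion (cf.\ \cite[Proposition 6.11]{FLP}).

\begin{lemma}\label{finite}
Let $D\subset X^*$ be a symmetric set such that $\tn{x}=\sup_{h\in D}h(x)$
is an equivalent norm. Suppose that for each $x\neq0$ there is $c<\tn{x}$
such that $\set{h\in D}{h(x)>c}$ is finite. Then $D$ is a boundary of
$\tndot$ with {\st}, and $\tndot$ is polyhedral.
\end{lemma}

\begin{proof}
Let $\tn{x}=1$, and let $D_x$ be the finite set given by some $c<1$. The
supremum defining $\tn{x}$ is attained on $D_x$, so $D$ is a boundary.
The $w^*$-open set $\set{g}{g(x)>c}$ contains no limit point of $D$, so
$D$ has {\st}. If $\tn{y-x}<\frac12(1-c)$, then
$h(y)<\frac12(1+c)<\tn{y}$ for all $h\in D\setminus D_x$, and hence
$\tn{y}=\max_{h\in D_x}h(y)$. The unit sphere of a finite-dimensional
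subspace is covered by finitely many such neighbourhoods, so on that
subspace $\tndot$ is the maximum of finitely many functionals.
\end{proof}

\begin{proof}[Proof of Theorem \ref{boundary}]
Write $E=\bigcup_i L_i=\bigcup_j K_j$, with $L_i$ $w^*$-LRC and $K_j$
$w^*$-compact. List the sets $L_i\cap K_j\cap B_{X^*}$ as $E_1,E_2,\dots$,
and replace $E$ by $E\cap B_{X^*}$. Now $E=\bigcup_n E_n$ is a boundary,
and each $E_n$ is a $w^*$-LRC set whose $w^*$-closure lies in $E$.

Let $F_n$ be the set of $f\in X^*$ that have no $w^*$-open neighbourhood
$U$ with $E_n\cap U$ relatively norm-compact. This set is $w^*$-closed,
lies in the $w^*$-closure of $E_n$, and misses $E_n$. Thus
$F_n\subset E\setminus E_n$.

Put $a_n=(1+\eps)^{2^{-n}}$ and $r_n=\frac12(a_n-1)$, so that $a_n\to1$
and $\prod_n a_n=1+\eps$. Define weights
$\psi,\psi_n:B_{X^*}\to[1,1+\eps]$ by
\[
\psi(f)\;=\prod_{m\,:\,f\in F_m}a_m
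\qquad\text{and}\qquad
\psi_n(f)\;=\;a_n\prod_{m\neq n\,:\,f\in F_m}a_m,
\]
empty products being $1$. Since $F_n\subset E\setminus E_n$, we have
\begin{equation}\label{weights}
\psi=1\text{ off }E,\qquad
\psi_n=a_n\psi\text{ on }E_n,\qquad
\psi_n=\psi\text{ on }F_n.
\end{equation}
The logarithm of each weight is a uniformly convergent series of positive
multiples of indicator functions of $w^*$-closed sets. So the weights are
$w^*$-upper semicontinuous, as are their products with $f\mapsto|f(x)|$,
for any $x\in X$. By $w^*$-compactness, we can define an equivalent norm by
\[
p(x)\;=\;\max_{f\in B_{X^*}}\psi(f)|f(x)|\;\geq\;\n{x}.
\]

By Zorn's lemma, the set $G_n=\set{\psi_n(f)f}{f\in E_n}$ has a maximal
subset $\Gamma_n$ whose distinct points are at distance at least $r_n$
from each other. By maximality, each point of $G_n$ is within $r_n$ of a
point of $\Gamma_n$. Set
\[
D\;=\;\bigcup_{n\geq1}\pm\Gamma_n
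\qquad\text{and}\qquad
\tn{x}\;=\;\sup_{h\in D}h(x).
\]

\medskip
\textbf{Claim 1.} \emph{For each $x\in X$, there are $n$ and
$h\in\Gamma_n$ such that $|h(x)|\geq(1+r_n)p(x)$.}
\smallskip

The maximum $p(x)$ is attained at a point of $E$. Indeed, if it is attained
off $E$, where $\psi=1$, then $p(x)=\n{x}$, and so it is also attained on
the boundary $E$. Hence $p(x)=\psi(f)|f(x)|$ for some $n$ and $f\in E_n$.
Take $h\in\Gamma_n$ within $r_n$ of $\psi_n(f)f=a_n\psi(f)f$. Then
\[
|h(x)|\;\geq\;a_np(x)-r_n\n{x}\;\geq\;(a_n-r_n)p(x)\;=\;(1+r_n)p(x).
\]

\medskip
\textbf{Claim 2.} \emph{If $c>p(x)$, then
$\set{h\in\Gamma_n}{|h(x)|\geq c}$ is finite for every $n$, and empty for
all large $n$.}
\smallskip

By \eqref{weights}, $|h(x)|\leq a_np(x)$ for $h\in\Gamma_n$, and
$a_np(x)<c$ for large $n$. Now fix any $n$. The set
\[
C\;=\;\set{f\in B_{X^*}}{\psi_n(f)|f(x)|\geq c}
\]
is $w^*$-compact. It misses $F_n$, because $\psi_n=\psi$ there and
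$c>p(x)$. Therefore $C$ is covered by finitely many $w^*$-open sets $U$
with $E_n\cap U$ relatively norm-compact. It follows that $C\cap E_n$ is
relatively norm-compact, and hence so is $[1,1+\eps]\cdot(C\cap E_n)$.
The set in the claim is an $r_n$-separated subset of this last set, so it
is finite.

\medskip
By Claim 1 and the bound $\psi_n\leq1+\eps$, every $x\neq0$ satisfies
\[
\n{x}\;\leq\;p(x)\;<\;\tn{x}\;\leq\;(1+\eps)\n{x}.
\]
By Claim 2, any $c$ with $p(x)<c<\tn{x}$ meets the requirement of Lemma
\ref{finite}, and the theorem follows.
\end{proof}

\section{The proof of Theorem \ref{pieces}}\label{pieces-proof}

\begin{proof}[Proof of Theorem \ref{pieces}]
The numbers $a_n=(1+2^{-n})\sup_{m\geq n}b_m^{-1}$ decrease strictly to
$1$ and satisfy $a_nb_n>1$. As they decrease,
\[
\tn{x}\;:=\;\sup_{f\in F}f(x)
\;=\;\sup_{n\geq1}\,a_n\sup_{h\in H_n}|h(x)|\;\leq\;a_1\n{x}.
\]
Fix $x\in S_X$, say $x\in S_m$. Then $\tn{x}\geq a_mb_m>1$, so $\tndot$ is
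an equivalent norm. Choose $N$ with $a_N<\tn{x}$. The terms with $n\geq N$
are at most $a_N$, so the supremum over $n$ is attained at some $n<N$.
Applying the definition of relative boundary to a multiple of $x$, we find
$h\in H_n$ with $a_n|h(x)|=\tn{x}$. We cannot have $h\in H_{n-1}$, as this
would give $\tn{x}\geq a_{n-1}|h(x)|>\tn{x}$. Thus $\pm a_nh\in F$, and
$F$ is a boundary.

Assume that each $H_n$ has {\st}, and that the condition in Lemma
\ref{finite} fails at $x$. Then $f_k(x)\to\tn{x}>a_N$ for some distinct
$f_k\in F$. After passing to a subsequence, $f_k=\sigma a_nh_k$ with
$h_k\in H_n$, for a fixed $n<N$ and a fixed sign $\sigma$. Put
$y=\sigma a_nx/\tn{x}$. Then $h(y)\leq1$ for all $h\in H_n$, and
$h_k(y)\to1$. A $w^*$-cluster point $g$ of $(h_k)$ is a limit point of
$H_n$ with $g(y)=1=\sup_{h\in H_n}h(y)$, contrary to {\st}. So Lemma
\ref{finite} applies to $F$.
\end{proof}

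\section{Applications and Examples}\label{applications}

For $C(K)$ spaces, the norm of Section \ref{boundary-proof} can be written
down explicitly, and its relation to \cite{HH} becomes visible.

\begin{example}[{cf.\ \cite[Theorem 11]{FPST08}}]
Let $K=\bigcup_{n\geq1}D_n$ be a compact Hausdorff space, with each $D_n$
relatively discrete, and let $0<\eps\leq1$. Take
$E_n=\set{\pm\delta_t}{t\in D_n}$, so that
$F_n=\set{\pm\delta_t}{t\in D_n'}$. Distinct points of $G_n$ are at
distance at least $2$, whence $\Gamma_n=G_n$. The resulting polyhedral
norm on $C(K)$ is
\[
\tn{x}\;=\;\sup_{n\geq1}\,\sup_{t\in D_n}\,
a_n\Bigl(\prod_{m\,:\,t\in D_m'}a_m\Bigr)|x(t)|.
\]
\end{example}

Claims 1 and 2 are also what is needed for the generalized Orlicz norm
construction of \cite{HH}. This gives a short proof of the case $Y=\R$ of
Bible's theorem on injective tensor products $X\otimes_\eps Y$
\cite[Theorem 2.1]{Bible}.

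\begin{corollary}[\cite{Bible}]
Under the hypotheses of Theorem \ref{boundary}, for every $\eps>0$ there
is a norm $q$ on $X$ that is $C^\infty$-smooth away from $0$ and satisfies
$\n{x}\leq q(x)\leq(1+\eps)\n{x}$ for all $x\in X$.
\end{corollary}

\begin{proof}
Keep the notation of Section \ref{boundary-proof}. Choose even, convex
$C^\infty$ functions $\varphi_n:\R\to[0,\infty)$ that vanish on $[-1,1]$
and satisfy $\varphi_n(1+r_n)>1$. The function
\[
\Phi(x)\;=\;\sum_{n\geq1}\sum_{h\in\Gamma_n}\varphi_n(h(x))\;\in\;[0,\infty]
\]
is even, convex and lower semicontinuous, and vanishes on
$(1+\eps)^{-1}B_X$. By Claim 1, the set $\set{x}{\Phi(x)\leq1}$ lies in
the open set $W=\set{x}{p(x)<1}\subset B_X$. It is therefore the closed
unit ball of a norm $q$ satisfying the stated inequalities.

Given $x\in W$, apply Claim 2 with $p(x)<c<1$. All but finitely many terms
of $\Phi$ vanish on the ball of radius $(1-c)/(1+\eps)$ about $x$, so
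$\Phi$ is $C^\infty$-smooth on $W$. If $q(x)=1$, then $x\in W$, so
$\Phi(x)=1$ by continuity, and $\Phi'(x)(x)\geq\Phi(x)-\Phi(0)=1$ by
convexity. The implicit function theorem, applied to the equation
$\Phi(y/q(y))=1$, shows that $q$ is $C^\infty$-smooth near $x$. By
homogeneity, it is so on $X\setminus\{0\}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bible} V.~Bible, \emph{Using boundaries to find smooth norms},
Studia Math. \textbf{224} (2014), 169--181; arXiv:1311.1408.

\bibitem{BS} V.~Bible and R.~J.~Smith, \emph{Smooth and polyhedral
approximation in Banach spaces}, J. Math. Anal. Appl. \textbf{435} (2016),
1262--1272; arXiv:1509.00369.

\bibitem{Fonf} V.~P.~Fonf, \emph{Three characterizations of polyhedral
Banach spaces}, Ukrainian Math. J. \textbf{42} (1990), 1145--1148.

\bibitem{FLP} V.~P.~Fonf, J.~Lindenstrauss and R.~R.~Phelps,
\emph{Infinite dimensional convexity}, Handbook of the Geometry of Banach
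Spaces, Vol.~I, North-Holland, 2001, 599--670.

\bibitem{FPST08} V.~P.~Fonf, A.~J.~Pallar\'es, R.~J.~Smith and
S.~Troyanski, \emph{Polyhedral norms on non-separable Banach spaces},
J. Funct. Anal. \textbf{255} (2008), 449--470.

\bibitem{FPST14} V.~P.~Fonf, A.~J.~Pallar\'es, R.~J.~Smith and
S.~Troyanski, \emph{Polyhedrality in pieces}, J. Funct. Anal. \textbf{266}
(2014), 247--264; arXiv:1302.0160.

\bibitem{Hajek} P.~H\'ajek, \emph{Smooth norms that depend locally on
finitely many coordinates}, Proc. Amer. Math. Soc. \textbf{123} (1995),
3817--3821.

\bibitem{HH} P.~H\'ajek and R.~Haydon, \emph{Smooth norms and
approximation in Banach spaces of the type $C(K)$}, Q. J. Math.
\textbf{58} (2007), 221--228; arXiv:math/0610421.

\bibitem{Klee} V.~Klee, \emph{Polyhedral sections of convex bodies},
Acta Math. \textbf{103} (1960), 243--267.

\bibitem{Smith} R.~J.~Smith, \emph{Topology, isomorphic smoothness and
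polyhedrality in Banach spaces}, arXiv:1804.02899.

\bibitem{ST} R.~J.~Smith and S.~Troyanski, \emph{Approximation of norms on
Banach spaces}, arXiv:1804.05660.

\end{thebibliography}
\end{document}
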